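\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{Short Proofs of Bounds on Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Towsner showed that a family of sequences has boundedly many jumps of each size exactly when its ultraproducts converge in every cut of the nonstandard natural numbers. He deduced that nonconventional ergodic averages have boundedly many jumps.

We give shorter proofs of both theorems. The proof of the second rests on a shift of a summation index and one use of the Cauchy--Schwarz inequality, and shows that averages along $d$ commuting transformations make at most $(4/\epsilon)^{2^{d+1}}$ jumps of size $\epsilon$. It also applies to polynomial averages in nilpotent groups, answering a question of Avigad and Rute.
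\end{abstract}

\maketitle

\section{Introduction}

A convergence theorem need not say when its sequences settle down; ergodic averages, for instance, can converge arbitrarily slowly \cite{Krengel}. We can still ask how often the sequences move. Given a sequence $(a_n)$ in a metric space $(Y,\rho)$, call $n_1<\cdots<n_K$ an \emph{$\epsilon$-chain of length $K$} if $\rho(a_{n_k},a_{n_{k+1}})\geq\epsilon$ for all $k<K$. The steps of the chain are \emph{$\epsilon$-jumps}, and we would like to bound their number uniformly over a whole family of sequences.

Avigad and Iovino \cite{AI} characterized a weaker kind of uniformity, uniform metastability, by ordinary convergence in ultraproducts. The main theorem of Towsner's paper \cite{Towsner} does the same for jumps, using convergence in cuts. (The definitions are recalled in Section \ref{sec:cuts}.)

\begin{theorem}[Towsner]\label{thm:cuts}
For a collection $\mathcal{C}$ of sequences, each in its own metric space, these conditions are equivalent:
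\begin{itemize}
\item[(i)] for each $\epsilon>0$ there is a $K$ such that no member of $\mathcal{C}$ has an $\epsilon$-chain of length $K$;
\item[(ii)] every ultraproduct of members of $\mathcal{C}$, along any nonprincipal ultrafilter on $\N$, converges in every cut.
\end{itemize}
\end{theorem}

The original proof is already brief, and our gain here is modest. For (i)$\Rightarrow$(ii) we replace its recursive construction and argument by contradiction with a single choice, that of a point where a finite-valued function is largest. For the converse we keep Towsner's diagonal construction.

Most of the work in \cite{Towsner} goes into applying this criterion to the nonconventional ergodic averages
\[A_N=\frac1N\sum_{n=1}^N(f_1\circ T_1^n)\cdots(f_d\circ T_d^n),\]
whose convergence is due to Tao \cite{Tao}. The conclusion is that their number of $\epsilon$-jumps in $L^2$ is bounded in terms of $d$ and $\epsilon$ alone.\footnote{This is Theorem 1.2 in the arXiv version of \cite{Towsner}, to which all our references point. Its hypotheses are discussed in Remark \ref{rem:hyp}.} Our principal simplification is a direct proof of this, in an explicit form.

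\begin{theorem}\label{thm:erg}
Let $T_1,\ldots,T_d$ be commuting measure-preserving transformations of a probability space $(X,\mu)$, and let $\|f_i\|_\infty\leq1$ for each $i$. Then for all $1\leq N_0<\cdots<N_J$,
\[\sum_{j=1}^J\|A_{N_j}-A_{N_{j-1}}\|_2^2\leq16\,J^{1-2^{-d}}.\]
In particular, an $\epsilon$-chain of $(A_N)$ in $L^2$ has at most $(4/\epsilon)^{2^{d+1}}$ jumps.
\end{theorem}

Towsner's proof treats additive and non-additive cuts separately. In the additive ones it carries out the mean ergodic theorem, van der Corput's lemma, and a version of Austin's argument with self-joinings \cite{Austin}. A second route goes through harmonic analysis. After work on $d=1$ \cite{JOR}, $d=2$ \cite{DKST} and $d=3$ \cite{DST}, van Doorn, Durcik, Roos, Slav\'ikov\'a and Thiele \cite{DDRST} recently obtained norm-variation estimates for every $d$, by transferring the problem to $\mathbb{R}^d$ and estimating forms of singular Brascamp--Lieb type. Their result is stronger than Theorem \ref{thm:erg}: for $d\geq2$ it has the exponent $1-2^{2-d}$, and it allows $f_i\in L^{2d}$.

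The proof in Section \ref{sec:erg} needs none of these tools, nor Theorem \ref{thm:cuts}, nor any earlier convergence theorem. Its closest relative is Walsh's proof of metastable convergence \cite{Walsh}. We take from \cite[Section 3.1]{Walsh} the observation that a dual function built at a long scale turns the averages at short scales into simpler averages. We also expand the square of a sum of functions correlating with $f_1$, a step which occurs inside Walsh's Hahn--Banach decomposition \cite[Section 2]{Walsh}, itself adapted from Gowers \cite{Gowers}. Zorin-Kranich \cite{ZK} used a similar decomposition to find cancellation between scales in the simplex Hilbert transform. The new point is to attach a dual function to each \emph{jump} and to induct on the \emph{sum} of the jumps. The inductive hypothesis then says that these dual functions are almost orthogonal, and no decomposition is needed.

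In Section \ref{sec:nil} we change one identity in the proof and obtain bounds on jumps for Walsh's polynomial averages in nilpotent groups.

\section{Convergence in Cuts}\label{sec:cuts}

\subsection{Ultraproducts}

Let $\U$ be a nonprincipal ultrafilter on $\N$. ``For almost all $i$'' means for all $i$ in some member of $\U$.

\begin{definition}
The set $\N^*$ consists of the sequences $\bar n=[n_i]$ of natural numbers, with equality and order decided by almost all $i$. A \emph{cut} is a nonempty initial segment of $\N^*$ closed under successor; equivalently, one without a largest element.
\end{definition}

\begin{definition}
Let $(a^i_n)_{n\in\N}$ be a sequence in $(Y_i,\rho_i)$ for each $i$. The \emph{ultraproduct} of these sequences is the family of points $a_{\bar n}=[a^i_{n_i}]$, $\bar n\in\N^*$, in the metric ultraproduct of the $Y_i$. Its distances are
\[\rho(a_{\bar n},a_{\bar m})=\lim_{\U}\rho_i(a^i_{n_i},a^i_{m_i})\in[0,\infty].\]
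It \emph{converges in} a cut $I$ if, for each real $\epsilon>0$, some $\bar n\in I$ satisfies $\rho(a_{\bar n},a_{\bar m})<\epsilon$ for all $\bar m>\bar n$ in $I$.
\end{definition}

\subsection{The Criterion}

We label each index by the length of a longest chain, a device familiar from Seidenberg's proof of the Erd\H{o}s--Szekeres theorem \cite{Seidenberg}.

\begin{proof}[Proof of Theorem \ref{thm:cuts}]
Assume (i), and fix an ultraproduct, a cut $I$ and $\epsilon>0$. Let $r_i(n)$ be the greatest length of an $\epsilon$-chain of $a^i$ ending at $n$. These are integers between $1$ and $K$, so $r(\bar n)=\lim_\U r_i(n_i)$ attains its maximum over $I$ at some $\bar n$. If $\bar m>\bar n$ is in $I$, then $m_i>n_i$ and $r_i(m_i)\leq r_i(n_i)$ for almost all $i$. For these $i$, a longest chain ending at $n_i$ cannot be extended by $m_i$; that is, $\rho_i(a^i_{n_i},a^i_{m_i})<\epsilon$. So $\rho(a_{\bar n},a_{\bar m})\leq\epsilon$, and (ii) follows since $\epsilon$ was arbitrary.

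If (i) fails for $\epsilon$, choose $a^i\in\mathcal{C}$ with an $\epsilon$-chain $n_{1,i}<\cdots<n_{i,i}$. For each $k$, the numbers $n_{k,i}$ with $i\geq k$ determine an element $\bar n_k\in\N^*$, and $\bar n_1<\bar n_2<\cdots$ is an infinite $\epsilon$-chain in the ultraproduct. It is cofinal in the cut $\{\bar m\mid\exists k\ \bar m<\bar n_k\}$. Convergence in this cut would make $(a_{\bar n_k})_k$ a Cauchy sequence, so (ii) fails.
\end{proof}

\section{Jumps of Nonconventional Averages}\label{sec:erg}

\subsection{Preliminaries}

Functions may be complex-valued. We write $Tf=f\circ T$ and call $f$ \emph{$1$-bounded} if $\|f\|_\infty\leq1$.

We may assume that the $T_i$ are invertible. Indeed, the norms in Theorem \ref{thm:erg} depend only on the law of the stationary process $(f_1,\ldots,f_d)\circ T_1^{v_1}\cdots T_d^{v_d}$, $v\in\N^d$. By Kolmogorov's extension theorem this law extends to a shift-invariant measure on $(\mathbb{C}^d)^{\Z^d}$, and we can replace the $T_i$ by the shifts and the $f_i$ by the coordinates at the origin.

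The induction is easiest if we measure jumps in $L^1$.

\begin{definition}
Let $V_d(J)$ be the supremum of
\[\sum_{j=1}^J\|A_{N_j}-A_{N_{j-1}}\|_1\]
over all probability spaces, all commuting invertible measure-preserving $T_1,\ldots,T_d$, all $1$-bounded $f_1,\ldots,f_d$, and all $1\leq N_0<\cdots<N_J$.
\end{definition}

This quantity is at most $2J$ and is nondecreasing in $J$. When $d=0$ the product is empty and $A_N=1$, so $V_0(J)=0$.

Now fix $d\geq1$, the transformations, the functions and the times $N_j$. We regard $A_N$ as a linear function of $f_1$. Put $b_n=\prod_{i=2}^dT_i^nf_i$, and consider the operators on $L^2$ and their adjoints given by
\[L_Nf=\frac1N\sum_{n=1}^Nb_n\,T_1^nf,\qquad L_M^*g=\frac1M\sum_{m=1}^MT_1^{-m}(\overline{b_m}\,g).\]
They have norm at most $1$, and $A_N=L_Nf_1$. Write $D_j=L_{N_j}-L_{N_{j-1}}$.

\subsection{The Induction}

Up to time $M$, putting $L_M^*g$ in the place of $f_1$ removes one transformation.

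\begin{lemma}\label{lem:shift}
If $g$ is $1$-bounded, $0\leq\ell\leq J$ and $M\geq N_\ell$, then
\[\sum_{j=1}^{\ell}\|D_jL_M^*g\|_1\leq V_{d-1}(J)+3.\]
\end{lemma}

\begin{proof}
Let $w_m=T_1^{-m}(\overline{b_m}\,g)$. Shifting the index $m$ to $m+n$, we write
\begin{equation}\label{eq:split}
L_NL_M^*g=\frac1M\sum_{m=1}^M\Big(\frac1N\sum_{n=1}^Nb_n\,T_1^nw_{m+n}\Big)+E_N,
\end{equation}
where
\[E_N=\frac1N\sum_{n=1}^Ne_n,\qquad e_n=b_n\,T_1^n\Big(\frac1M\sum_{m=1}^M(w_m-w_{m+n})\Big).\]
Since the transformations commute,
\begin{equation}\label{eq:reduce}
b_n\,T_1^nw_{m+n}=(T_1^{-m}g)\prod_{i=2}^dT_i^n\big(f_i\cdot T_1^{-m}T_i^m\overline{f_i}\big).
\end{equation}
So for each $m$, the bracket in \eqref{eq:split} is a $1$-bounded function independent of $N$, times a nonconventional average of $d-1$ functions, each $1$-bounded. By the triangle inequality, the first term of \eqref{eq:split} contributes at most $V_{d-1}(J)$ to the sum we are estimating.

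At most $2n$ terms survive cancellation in $e_n$. Hence $\|e_n\|_1\leq2n/M$ and $\|E_N\|_1\leq(N+1)/M$, which gives
\[\|E_{N+1}-E_N\|_1=\frac{\|e_{N+1}-E_N\|_1}{N+1}\leq\frac3M.\]
The second term of \eqref{eq:split} therefore contributes at most $3(N_\ell-N_0)/M\leq3$.
\end{proof}

\begin{lemma}\label{lem:square}
$V_d(J)^2\leq4J\,(V_{d-1}(J)+4)$.
\end{lemma}

\begin{proof}
Choose $1$-bounded $g_j$ with $\langle D_jf_1,g_j\rangle=\|D_jf_1\|_1$, and let $u_j=D_j^*g_j$. Then $\|u_j\|_2\leq2$, so Cauchy--Schwarz gives
\[\Big(\sum_{j=1}^J\|D_jf_1\|_1\Big)^2=\Big\langle f_1,\sum_{j=1}^Ju_j\Big\rangle^2\leq\Big\|\sum_{j=1}^Ju_j\Big\|_2^2\leq4J+2\sum_{k=1}^J\sum_{j<k}|\langle u_j,u_k\rangle|.\]
Fix $k$. Since $u_k=L_{N_k}^*g_k-L_{N_{k-1}}^*g_k$, two applications of Lemma \ref{lem:shift} with $\ell=k-1$ give
\[\sum_{j<k}|\langle u_j,u_k\rangle|=\sum_{j<k}|\langle g_j,D_ju_k\rangle|\leq\sum_{j<k}\|D_ju_k\|_1\leq2(V_{d-1}(J)+3).\]
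The first display is thus at most $4J(V_{d-1}(J)+4)$. As $D_jf_1=A_{N_j}-A_{N_{j-1}}$, taking the supremum proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:erg}]
We claim that $V_d(J)\leq8J^{1-2^{-d}}$ for $J\geq1$. This is trivial for $d=0$, and if it holds for $d-1$ then
\[V_d(J)^2\leq4J\big(8J^{1-2^{1-d}}+4\big)\leq48J^{2-2^{1-d}}\leq\big(8J^{1-2^{-d}}\big)^2.\]
Each difference $F=A_{N_j}-A_{N_{j-1}}$ is bounded by $2$, so $\|F\|_2^2\leq2\|F\|_1$, and the stated inequality follows. If all $J$ differences have $L^2$ norm at least $\epsilon$, then $J\epsilon^2\leq16J^{1-2^{-d}}$, that is, $J\leq(4/\epsilon)^{2^{d+1}}$.
\end{proof}

In particular $(A_N)$ is Cauchy in $L^2$, which is Tao's theorem. By Theorem \ref{thm:cuts}, ultraproducts of these sequences, for fixed $d$, converge in every cut.

\begin{remark}\label{rem:hyp}
The statement in the introduction of \cite{Towsner} leaves commutativity implicit. It is assumed in the proof there, and without it the averages need not converge \cite{BL}.

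The restatement closing Section 4 of that paper asks only for $\|f_1\|_2\leq1$. For $d\geq2$ no uniform bound holds under this weaker hypothesis. Take $X=\Z/4^J\Z$ with the uniform measure, $T_1$ the identity, $T_2x=x+1$ and $f_1=2^J\mathbf{1}_{\{0\}}$, so that $\|f_1\|_2=1$. Let $f_2(n)=(-1)^j$ for $4^{j-1}<n\leq4^j$ and $0\leq j\leq J$, and let any further $f_i$ equal $1$. The mean of $f_2$ over $[1,4^j]$ has sign $(-1)^j$ and absolute value at least $1/2$. So $\|A_{4^j}-A_{4^{j-1}}\|_2\geq1$ for all $1\leq j\leq J$, and $J$ is arbitrary.
\end{remark}

\section{Polynomial Averages in Nilpotent Groups}\label{sec:nil}

The two lemmas used commutativity only in \eqref{eq:reduce}, to see that the new averages are simpler than the old ones. Walsh \cite[Section 3]{Walsh} gave a meaning to ``simpler'' in any group. Let $G$ be a group of invertible measure-preserving transformations of $(X,\mu)$, which we regard, and compose, as operators on functions.

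\begin{definition}[Walsh]
A \emph{system} is a tuple $(S_1,\ldots,S_d)$ of maps $\Z\to G$. Systems with the same set of entries are \emph{equivalent}. For $m\geq1$ put $R_m(n)=S_1(n)S_1(n+m)^{-1}$. The \emph{$m$-reduction} of the system consists of the following maps of $n$:
\[R_m(n),\qquad S_i(n),\qquad R_m(n)S_i(n+m)\qquad(2\leq i\leq d).\]
A system has \emph{complexity at most $0$} if every entry is constantly the identity. For $c\geq1$, it has \emph{complexity at most $c$} if it is equivalent to a system all of whose reductions have complexity at most $c-1$.
\end{definition}

(Walsh singles out the last entry, which makes no difference up to equivalence.)

\begin{theorem}\label{thm:nil}
Let $(S_1,\ldots,S_d)$ have complexity at most $c$, let $f_1,\ldots,f_d$ be $1$-bounded, and put $A_N=\frac1N\sum_{n=1}^N\prod_{i=1}^dS_i(n)f_i$. Then for all $1\leq N_0<\cdots<N_J$,
\[\sum_{j=1}^J\|A_{N_j}-A_{N_{j-1}}\|_2^2\leq16\,J^{1-2^{-c}}.\]
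\end{theorem}

\begin{proof}
Define $W_c(J)$ like $V_d(J)$, with the supremum now over averages for systems of any length and of complexity at most $c$. In complexity $0$ the averages do not depend on $N$, so $W_0(J)=0$.

Let $c\geq1$. Equivalent systems give the same class of averages, since we can multiply the functions attached to equal entries or insert the function $1$. So we may assume that every reduction of our system has complexity at most $c-1$. In the definitions of $b_n$, $L_N$, $w_m$ and $e_n$, replace $T_i^n$ by $S_i(n)$ and $T_1^{-m}$ by $S_1(m)^{-1}$. In place of \eqref{eq:reduce} we have
\[b_n\,S_1(n)w_{m+n}=\big(R_m(n)g\big)\prod_{i=2}^d\big(S_i(n)f_i\big)\big(R_m(n)S_i(n+m)\overline{f_i}\big).\]
The bracket in \eqref{eq:split} is now an average of $1$-bounded functions for the $m$-reduction, so it contributes at most $W_{c-1}(J)$. The rest of the proofs of Lemmas \ref{lem:shift} and \ref{lem:square} is unchanged. Hence $W_c(J)^2\leq4J(W_{c-1}(J)+4)$, and we conclude as for Theorem \ref{thm:erg}.
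\end{proof}

Walsh \cite[Section 4]{Walsh} proved the following algebraic fact: if $G$ is nilpotent, $T_1,\ldots,T_l\in G$, and the $p_{k,i}$ are integer-valued polynomials, then the system
\[S_i(n)=T_1^{p_{1,i}(n)}\cdots T_l^{p_{l,i}(n)}\qquad(1\leq i\leq d)\]
has finite complexity. Homomorphisms preserve equivalence and reductions, so they cannot increase complexity. Applying Walsh's result to a free nilpotent group on $l$ generators therefore gives a bound $c$ depending only on the polynomials and the nilpotency class. By Theorem \ref{thm:nil}, the corresponding averages make at most $(4/\epsilon)^{2^{c+1}}$ jumps of size $\epsilon$, uniformly in the action and the $1$-bounded functions. This answers the question of Avigad and Rute \cite{AR} recalled in \cite[Section 6]{Towsner}. We know of no earlier answer in this generality.

\section{Further Directions}

Each step of our induction halves the power of $J$ that is saved. For $d\leq2$ the sum in Theorem \ref{thm:erg} is bounded independently of $J$ \cite{JOR,DKST}, so the argument loses something, and it would be interesting to recover those bounds by equally elementary means.

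The proof also depends on the times $N_j$ being the same at every point of $X$. It gives no information about pointwise convergence, where they must be allowed to vary.

\end{document}
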